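\documentclass[10pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\def\C{\mathbb C}
\def\R{\mathbb R}
\def\cS{\mathcal S}
\def\cN{\mathcal N}
\def\cV{\mathcal V}
\def\eps{\varepsilon}
\def\Im{\operatorname{Im}}
\def\Re{\operatorname{Re}}
\def\supp{\operatorname{supp}}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{remark}[proposition]{Remark}
\newtheorem{definition}[proposition]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[$M$-functions without unique continuation]{$M$-functions determine non-selfadjoint elliptic operators of higher order, without unique continuation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the Weyl $M$-function of an elliptic operator of order $2m\ge4$, together with the boundary jets of its coefficients, determines the operator up to diffeomorphism and gauge. This includes the principal symbol and the underlying manifold. The lower order terms are arbitrary smooth complex functions, and there is no unique continuation hypothesis and no condition on geodesics. The principal symbol is assumed to be real, strongly convex and asymmetric in an explicit sense. The last condition is open and dense in every dimension $n\ge5$, and in dimensions three and four for large orders. In particular the $M$-function determines all eigenvalues of such an operator, whether or not they are among its poles.
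\end{abstract}

\maketitle

\section{Introduction}

The problem of recovering an elliptic operator in several variables from its Weyl $M$-function, that is, from the Dirichlet to Neumann map as a function of the spectral parameter, goes back to Gel'fand \cite{Ge}. For second order operators it is now well understood. Nachman, Sylvester and Uhlmann \cite{NSU} and Novikov \cite{No} recovered a potential. Belishev and Kurylev \cite{BK} recovered a Riemannian manifold by the boundary control method, which for smooth metrics rests on Tataru's unique continuation theorem \cite{Ta}. Kurylev and Lassas \cite{KL} treated non-selfadjoint operators under a geometric control condition. Very recently the smooth problem at a single frequency has been solved in dimensions $n\ge3$; see \cite{OA} for the Laplace--Beltrami operator and \cite{CFKU} for complex lower order terms.

Much less is known for higher orders. Krupchyk and P\"aiv\"arinta \cite{KP} recovered a potential added to an operator with constant coefficients. There is a large literature on lower order perturbations of the Euclidean polyharmonic operator, e.g.\ \cite{KLU,BKS,SS}. In these works the principal part is known in advance. Two tools of the second order theory are missing here. The associated evolution equations have no finite speed of propagation, and unique continuation can fail: Pli\'s \cite{Pl} constructed a smooth elliptic equation of order four with a compactly supported solution.

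The second point already affects the direct problem. In the framework of boundary triplets for adjoint pairs, which covers elliptic operators of order $2m$, Brown, Marletta, Naboko and Wood \cite{BMNW} showed that isolated eigenvalues are poles of the $M$-function provided a unique continuation hypothesis holds. A compactly supported eigenfunction contributes no pole. One may therefore ask whether the $M$-function still determines the operator when no such hypothesis is available.

We give a positive answer for operators with a real, strongly convex principal symbol and arbitrary complex lower order terms, under the algebraic condition of Definition \ref{asym}. We prove:
\begin{itemize}
\item[i.] an exponential bound for the difference of two resolvents, near the first point at which the operators may differ, which takes the place of unique continuation and holds for every strongly convex symbol (Proposition \ref{decay});
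\item[ii.] that the resolvent on an open subset of a closed manifold determines the manifold and the operator, up to diffeomorphism and gauge (Theorem \ref{main});
\item[iii.] that the algebraic condition is open, and is dense for all but finitely many pairs $(n,m)$ with $n\ge3$, $m\ge2$ (Corollary \ref{dense});
\item[iv.] that on a manifold with boundary the $M$-function and the boundary jets determine the operator, and hence the spectrum of every realization (Theorem \ref{Mthm}).
\end{itemize}
We are not aware of an earlier result of this kind for an unknown smooth principal symbol of order greater than two. The problem is not solved for all symbols: powers of the Laplacian, planar operators and fourth order operators in dimension three are not covered.

Several ideas are borrowed. Result i.\ is a counterpart for smooth coefficients of Kashiwara's watermelon theorem, which was used for an inverse problem in \cite{DKSU}. Its proof exploits holomorphy in the spectral parameter much as \cite{Ta} exploits analyticity in time, and the role of convexity in sharp decay rates goes back to \cite{EP}. The proof of ii.\ combines H\"ormander's Carleman estimates \cite{Ho}, Gaussian beams \cite{Ra} and wave packets \cite{CF} with a blow-up argument in the spirit of \cite{Si}. Irreducibility of slowness polynomials was used for a related purpose in \cite{HILV}.

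\section{Basic concepts and notation}

The following assumptions are in force in Sections 2--5.
\begin{enumerate}
\item $X_1$ and $X_2$ are closed connected smooth manifolds of dimension $n\ge3$, and $m\ge2$.
\item $P_j$ is a scalar differential operator of order $2m$ on $X_j$ with smooth complex coefficients. Its principal symbol $p_j$ is positive for $\xi\ne0$.
\item $p_1$ is \emph{strongly convex}: its Hessian in $\xi$ is positive definite for $\xi\neq0$.
\end{enumerate}
The function $F=p_1^{1/2m}$ is even in $\xi$ and extends holomorphically to a complex cone around the real covectors. Its Hessian at $\xi$ is non-negative with kernel $\R\xi$. It is the dual norm of a reversible Finsler metric, to which the distance $d$, balls and geodesics will refer.

The pairing $\langle\cdot,\cdot\rangle$ is bilinear, $P^t$ is the transpose of $P$, and $\partial_\zeta p=\zeta\cdot\nabla_\xi p$. We put
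\[G_j(k)=(P_j-k^{2m})^{-1}.\]
Since $P_j$ differs from a selfadjoint operator by terms of order $2m-1$, its spectrum is discrete, and $G_j(k)$ is uniformly bounded on $L^2$ for $|\arg k|\le\pi/4m$, $|\Im k|\ge C_0$.

\begin{definition}\label{asym}
A strongly convex form $p$ of degree $2m$ on $\R^n$ is \emph{asymmetric} if
\begin{itemize}
\item[(A1)] $\partial_\zeta p$ is irreducible over $\C$ for every $\zeta\in\C^n\setminus\{0\}$;
\item[(A2)] for all $\eta,N\in\R^n\setminus\{0\}$ there are $\xi_1,\xi_2\in\R^n$ with
\[\xi_1+\xi_2=\eta,\qquad p(\xi_1)=p(\xi_2),\qquad \partial_Np(\xi_1)\,\partial_Np(\xi_2)>0.\]
\end{itemize}
\end{definition}

Condition (A2) says that when the surface $\{p=1\}$ is lit from the direction $N$, some chord parallel to $\eta$ joins the lit side to the dark side.

\begin{definition}
An \emph{equivalence} on an open set $U\subseteq X_1$ is a map $Eu=\kappa\,(u\circ J)$ with $P_1E=EP_2$. Here $J$ is a diffeomorphism of $U$ onto an open subset of $X_2$, and $\kappa$ is smooth and nowhere zero.
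\end{definition}

\begin{lemma}\label{rigid}
Two equivalences on a connected open set which agree on a non-empty open subset are equal. If $U$ is a ball of radius less than the injectivity radius, then near each point of $\partial U$ the map $J$ extends as a local diffeomorphism and $\kappa$ as a smooth function without zeros.
\end{lemma}

\begin{proof}
The map $J$ intertwines the Hamilton flows of $p_1$ and $p_2$. On a ball of this kind it is therefore determined by its $1$-jet at the centre, through the two exponential maps. This gives uniqueness and the smooth extension of $J$. The differential stays invertible because it carries one symbol to the other. The terms of order $2m-1$ in $P_1E=EP_2$ express $d\kappa/\kappa$ smoothly through $J$ and the coefficients, which gives the statements about $\kappa$.
\end{proof}

Let $s$ be a smooth function with $F(x,ds)=1$. Choose coordinates $(x',x_n)$ with $x_n=s$ and with $x'$ constant along the geodesics normal to the level sets. Then
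\begin{equation}\label{gauss}
F(x,\xi)=\xi_n+O(|\xi'|^2)\quad\text{near }\xi=ds.
\end{equation}
We write $F_n=\partial F/\partial\xi_n$.

\begin{lemma}\label{char}
{\rm(a)} There is $\theta_*>0$ with the following property. If $0<\arg k<\theta_*$ and $p_1(x,\xi+ia)=k^{2m}$ with real covectors $\xi,a$, then $F(x,a)\ge\Im k$.

{\rm(b)} On a compact set where $s$ is defined there are $c,C>0$ and $c_0\in(0,1)$ with the following property. Let $|k|=1$, $0<\arg k\le c_0$, $0<a\le2c_0$, and let $p_1(x,\zeta)=k^{2m}$ with $\zeta=\xi+ia\,ds$, $\xi$ real. Then $F(x,\zeta)=k$, the number $e=a-\Im k$ is non-negative, and at $(x,\zeta)$
\begin{equation}\label{charest}
|F_n|\ge c\,\frac{\Im k}{a},\qquad a-\Im\frac{k}{F_n}\ge c\,e,\qquad \big|\Im(\overline{F_\xi}\cdot F_x)\big|\le Ce.
\end{equation}
\end{lemma}

\begin{proof}
In (b), $\xi$ is close to $\{F=1\}$, so $F(x,\zeta)=k$. It stays away from $-ds$, since there $\Im F<0$. On the remaining set strong convexity gives $1-F_n(\xi)\asymp F_{nn}(\xi)\asymp|\xi'|^2$. By \eqref{gauss},
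\[e=a\int_0^1\Re\big(1-F_n(\xi+ita\,ds)\big)\,dt\asymp a|\xi'|^2 .\]
This calculation involves a single fibre and is uniform in the direction of $ds$, so it also proves (a).

If $\xi'$ is small, $F_n$ is close to $1$. Otherwise $|\Im F_n|\ge ca$, while $\Im k/a=\Re F_n+O(a^2)$. This proves the first inequality.

The functions $a|F_n|^2-\Im(F\overline{F_n})$ and $\Im(\overline{F_\xi}\cdot F_x)$ are odd in $a$, and by \eqref{gauss} they vanish to second order at $\xi'=0$. The former equals $aF(\xi)F_{nn}(\xi)+O(a^3|\xi'|^2)$ and the latter is $O(a|\xi'|^2)$. The other two inequalities follow.
\end{proof}

\section{The difference of the resolvents}

Let $l\in\{1,2\}$. We consider smooth functions $v(k,x)$ of $x=(x_1,\dots,x_l)$, $x_i\in X_1$, defined locally and taking values in a Hilbert space. They are holomorphic and of at most exponential growth for $0<\arg k<\theta_*$, $\Im k\ge C_0$. In each variable $x_i$ they solve $(P-k^{2m})v=0$ for some $P$ with principal symbol $p_1$. The \emph{rate} of $v$ is
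\[\rho(k,x)=\limsup_{\tau\to\infty,\ \tilde k\to k,\ \tilde x\to x}\tau^{-1}\log\|v(\tau\tilde k,\tilde x)\|\in[-\infty,\infty).\]
It is upper semicontinuous and positively homogeneous in $k$. As a decreasing limit of Phragm\'en--Lindel\"of indicators it is trigonometrically convex in $\arg k$ \cite[Chapter I]{Le}.

\begin{lemma}\label{touch}
Let $B(k,x)$ be smooth and real, and suppose that $\rho+B$ has a finite local maximum at $(k,x)$. Then there are real $\xi_i$ such that $\zeta_i=\xi_i+i\partial_{x_i}B$ satisfies $p_1(x_i,\zeta_i)=k^{2m}$, and such that the following holds if $F(x_i,\zeta_i)=k$ for all $i$. For $z_0,\dots,z_l\in\C$ put $\cV=z_0\partial_{\bar k}+\sum z_iF_\xi(x_i,\zeta_i)\cdot\partial_{x_i}$. Then
\begin{equation}\label{levi}
B''(\overline\cV,\cV)-\Im\Big(\bar z_0\sum_{i\ge1}z_i\Big)+\sum_{i\ge1}|z_i|^2\,\Im(\overline{F_\xi}\cdot F_x)(x_i,\zeta_i)\le0 .
\end{equation}
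\end{lemma}

\begin{proof}
We may assume that the maximum is $0$. Subtracting a fourth power of the distance from $B$ makes it strict. Along a sequence $h\to0$, the norm of $e^{B/h}v(k/h,x)$ is then at least $e^{-o(1/h)}$ at points tending to the given one. It is exponentially small on compact subsets of a punctured neighbourhood. Interior estimates on balls of radius $h$ turn these statements into $L^2$ bounds, with derivatives.

After cutting off and normalizing in $L^2(dk\,dx)$ we obtain functions $w_h$ concentrating at the given point. Up to $O(h^\infty)$ they are annihilated by the conjugates by $e^{B/h}$ of $hD_{\bar k}$ and of the operators $h^{2m}P-k^{2m}$. This system is elliptic at large frequencies. Hence a subsequence has a defect measure of mass one, carried by the common zeros of the symbols \cite[Chapter 5]{Zw}. A point of its support provides the $\xi_i$.

Near that point $F-k$ is a smooth multiple of $p_1-k^{2m}$. Let $q$ be the linear combination, with coefficients $z_0,\dots,z_l$, of the conjugated symbols of $hD_{\bar k}$ and $F(x_i,hD_{x_i})-k$. For a real cutoff $a$ supported near the point there is an operator $Q$ with principal symbol $aq$ and $Qw_h=O(h^\infty)$. Therefore
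\[([Q^*,Q]w_h,w_h)=\|Qw_h\|^2-\|Q^*w_h\|^2\le O(h^\infty).\]
Divide by $h$, pass to the limit and shrink the support of $a$. We find $\frac1{2i}\{\bar q,q\}\le0$ at the point, and this is \eqref{levi}.
\end{proof}

The next result is a Hopf lemma for the rate. Its essential feature is that the constant in (b) does not tend to zero with $\theta$.

\begin{lemma}\label{hopf}
Let $O$ be a ball with centre $w$ and radius $r_0$ less than the injectivity radius. Put $s=r_0-d(\cdot,w)$ and $s_i=s(x_i)$, and let $0<s_0<r_0$. Suppose that $v$ is defined on $O^l$, that
\[\delta:=-\rho-\Im k\sum s_i\ge0,\]
and that $\delta>0$ wherever $\max s_i=s_0$. Then:
\begin{itemize}
\item[(a)] $\delta>0$ wherever $s_1=s_l\in(0,s_0]$;
\item[(b)] there is $c>0$ such that, for each small $\theta>0$ and all sufficiently small $r$, we have $\delta(e^{i\theta},x)\ge cr$ whenever all $s_i\in[r,2r]$.
\end{itemize}
\end{lemma}

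\begin{proof}
By trigonometric convexity, positivity of $\delta$ does not depend on $k$. Moreover $\delta\ge c\Im k$ for $\arg k\le\theta_*/2$, on any compact set of points $x$ where $\delta>0$.

Fix a small $\theta$. In the sector $0<\arg k<2\theta$ put $H(k)=|k|\sin(\pi\arg k/2\theta)$, so that $H_{k\bar k}=-C_2H/|k|^2$ with $C_2>0$. If $l=1$, let $\nu=s_1$. If $l=2$, let $\epsilon=\theta/5$ and
\[\nu=\frac{s_1's_2'}{s_1'+s_2'}\quad\text{on the cone where}\quad s_1'=s_1-\epsilon s_2>0,\quad s_2'=s_2-\epsilon s_1>0.\]
Then $\nu$ is homogeneous of degree one and $-\epsilon\le\partial_i\nu\le1$. Where both derivatives are non-negative we have $s_1'\asymp s_2'$, so that $s_i\le C\nu$.

Let $g(\nu)=\eps\nu^be^{C_1\nu}$. The constants $C_1$ and $b\in(\frac12,1)$ will be chosen below, depending on $\theta$. For small $\nu_*>0$ determine $\eps$ by $g'(\nu_*)=c_0$. Then $\eps\to0$ as $\nu_*\to0$, and $g'\le c_0$ on $[\nu_*,s_0]$. We claim that for small $\nu_*$
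\begin{equation}\label{barrier}
\delta\ge g(\nu)H-\frac{g(\nu_*)}{\cos2\theta}\,\Re k\qquad\text{where }\nu\ge\nu_*\text{ and }\max s_i\le s_0 .
\end{equation}

Suppose not, and let $\gamma>g(\nu_*)/\cos2\theta$ be the supremum of $(gH-\delta)/\Re k$. It is attained with $|k|=1$ inside the sector, since $H$ vanishes on the edges. It is not attained where $\nu=\nu_*$. Nor is it attained where $\max s_i=s_0$, because there $\delta\ge gH$ for small $\eps$. So Lemma \ref{touch} applies with
\[B=\Im k\sum s_i+g(\nu)H-\gamma\Re k .\]
Here $a_i=\partial B/\partial s_i=\Im k+e_i$ with $e_i=g'H\partial_i\nu$. Since $H\le\pi\Im k/\theta$, we have $0<a_i\le2c_0$ and $a_i\le C\Im k$. Lemma \ref{char} shows that $e_i\ge0$, and hence $s_i\le C\nu$. It also gives $|F_n|\ge c$. Note that $\sum s_ie_i=\nu g'H$.

Take $z_i=s_i/F_n(x_i,\zeta_i)$ for $i\ge1$. By the last inequality in \eqref{charest}, the last sum in \eqref{levi} is at most $C_1\nu^2g'H$ in modulus; this defines $C_1$. Thus, for all $z_0\in\C$,
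\[-C_2gH|z_0|^2+2\Re(\bar z_0\Lambda)\le\nu^2H(C_1g'-g''),\qquad \Lambda=\partial_k\sum s_ia_i+\frac i2\sum_{i\ge1}z_i .\]
As $a_i$ is homogeneous of degree one in $k$, Euler's identity and \eqref{charest} give
\[2|\Lambda|\ge2\Re(k\Lambda)=\sum s_i\Big(a_i-\Im\frac k{F_n(x_i,\zeta_i)}\Big)\ge c\,\nu g'H .\]
Maximizing over $z_0$ we get $g'^2\le C_3\,g\,(C_1g'-g'')$. The constants $C_1$ and $C_3$ depend on $\theta$, but on $g$ only through the bound $g'\le c_0$. On the other hand, direct calculation gives
\[g\,(C_1g'-g'')\le\frac{1-b}{b}\,g'^2 .\]
This is a contradiction when $b$ is close to $1$, and \eqref{barrier} is proved.

At $k=e^{i\theta}$ and for $\nu\ge4\nu_*$, \eqref{barrier} yields $\delta\ge g(\nu_*)/2\ge c_0\nu_*/4$. Letting $\nu_*\to0$ gives (a), and the choice $r=16\nu_*$ gives (b).
\end{proof}

When an equivalence $E$ is given on $U$, we use it to regard $G_2$, restricted to $U$, as an operator on functions on $U$.

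\begin{proposition}\label{decay}
Let $\gamma:[0,L]\to X_1$ be a unit speed geodesic. Suppose that there is an equivalence on the ball $U$ with centre $\gamma(0)$ and radius $L$, and that the kernels of $G_1(k)$ and $G_2(k)$ agree near $(\gamma(0),\gamma(0))$ for all $k$. For small $r_0$ put
\[s=r_0-d(\cdot,\gamma(L-r_0)),\qquad\Sigma_r=\{r\le s\le2r\}.\]
Then there are $c_*,\theta_1>0$ such that, for every $\theta\in(0,\theta_1)$ and all sufficiently small $r$,
\begin{equation}\label{shell}
\|G_1(k)-G_2(k)\|_{L^2(\Sigma_r)\to L^2(\Sigma_r)}\le C_{\theta,r}\,e^{-c_*r|\Im k|/\theta}
\end{equation}
for $|\arg k|\le\theta$, $|\Im k|\ge C_0$.
\end{proposition}

\begin{proof}
Conjugating the coefficients reduces the case $\Im k<0$ to the case $\Im k>0$. The kernel $v(k,x,y)$ of $G_1-G_2$ solves the homogeneous equation in both variables on $U\times U$. Let $\rho$ be its rate and put $\ell=L-d(\cdot,\gamma(0))$. We first show that
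\begin{equation}\label{agmon}
\rho(k,x,y)\le-\Im k\,\big(\ell(x)+\ell(y)\big).
\end{equation}
Approximate $\ell$ uniformly by a real $\psi\in C_c^\infty(U)$ with $F(x,d\psi)<1$, and transfer $\psi$ to $X_2$ by $J$. By Lemma \ref{char}(a), the operators $e^{\pm\psi\Im k}(P_j-k^{2m})e^{\mp\psi\Im k}$ are elliptic with parameter on closed subsectors. Their inverses are therefore polynomially bounded from $L^2$ to $H^{2m}$. If $\chi\in C_c^\infty(U)$ equals $1$ near $\supp\psi$, then
\[\chi G_1-G_2\chi=G_2[P_1,\chi]G_1,\]
and $\psi=0$ on $\supp d\chi$. This and interior regularity give \eqref{agmon}.

Next we show that for $0\le t<L$
\begin{equation}\label{strict}
\rho(k,\gamma(t),\gamma(t))<-2(L-t)\Im k .
\end{equation}
At $t=0$ the left side is $-\infty$. Assume \eqref{strict} for some $t$. Let $O$ be a ball about $\gamma(t)$ of radius $r_1\le L-t$, less than the injectivity radius, and put $\tilde s=r_1-d(\cdot,\gamma(t))$. By \eqref{agmon} and the triangle inequality, the function $\tilde v=e^{-2ik(L-t-r_1)}v$ has $\delta\ge0$ on $O^2$. By semicontinuity, $\delta>0$ on $\{\tilde s\ge s_0-\eps\}^2$ for some $s_0<r_1$ and $\eps>0$.

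Apply Lemma \ref{hopf}(a) with $l=1$ to
\[y\mapsto e^{-ik\tilde s(\cdot)}\tilde v(k,\cdot,y)\in L^2(\{|\tilde s-s_0|<\eps\}),\]
and again with $x$ and $y$ exchanged. With interior regularity, this shows that $\delta>0$ wherever $\max(\tilde s(x),\tilde s(y))=s_0$. So Lemma \ref{hopf} applies with $l=2$, and part (a) gives \eqref{strict} on $[t,t+r_1)$. Thus \eqref{strict} holds on $[0,L)$.

Finally take $t=L-r_0$ and $r_1=r_0$. Part (b) gives the bound $Ce^{-cr|k|/2}$ on the ray $\arg k=\theta$. The resolvents are bounded on the line $\Im k=C_0$. The Phragm\'en--Lindel\"of theorem, applied to $e^{-ic_*rk/\theta}(G_1-G_2)$ with $c_*=c/2$, now gives \eqref{shell}.
\end{proof}

\section{Local determination of the operator}

The aim of this section is the following result.

\begin{proposition}\label{local}
In the situation of Proposition \ref{decay}, suppose that $p_1$ is asymmetric at $\gamma(L)$. Then there is an equivalence near $\gamma(L)$ which agrees with the given one where $s>0$.
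\end{proposition}

Choose coordinates $x=(x',x_n)$ centred at $\gamma(L)$ with $x_n=s$. Using the extension in Lemma \ref{rigid}, we regard $P_2$ and $G_2$ as operators in this chart. Then
\[Q=P_2-P_1=\sum_{|\alpha|\le2m}q_\alpha D^\alpha\]
vanishes for $x_n\ge0$. We write $p=p_1(0,\cdot)$, and $q^{(j)}$ for the part of degree $j$ of a polynomial $q$ in $\xi$. We shall fix the gauge in $x_n<0$ and then prove that $Q=0$ near the origin.

\subsection*{Fixing the gauge}
For $\omega$ in a small ball of $\R^{n-1}$ let $S_j(x,\omega)$ solve
\[p_j(x,dS_j)=1,\qquad S_j|_{x_n=0}=\omega\cdot x',\qquad\partial_nS_j>0 .\]
The covectors $\xi(\omega)=dS_1(0,\omega)$ span $\R^n$. Choose real $\chi_0,\dots,\chi_n\in C_c^\infty$ such that $\int\chi_0=1$ and the covectors $\int\chi_a\xi(\omega)\,d\omega$, $1\le a\le n$, form a basis.

For each $j$ the functions $\int\chi_aS_j\,d\omega$, $1\le a\le n$, are coordinates near $0$, and the two systems agree for $x_n\ge0$. We pull $P_2$ back by the diffeomorphism which identifies them. Afterwards $\int\chi_a(S_2-S_1)\,d\omega=0$. Subtracting the eikonal equations gives
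\[Y\cdot d(S_2-S_1)=-q^{(2m)}(x,dS_1),\qquad Y=\int_0^1\nabla_\xi p_2\big(x,dS_1+t\,d(S_2-S_1)\big)\,dt .\]
Let $y_t(x,\omega)$ be the flow of $Y$. It enters $x_n>0$ after a short time, and we cut off the $t$-integrals below after that time. We obtain
\begin{equation}\label{gauge1}
K_aq:=\int\chi_a(\omega)\int_0^\infty q^{(2m)}\big(y_t,dS_1(y_t,\omega)\big)\,dt\,d\omega=0,\qquad1\le a\le n .
\end{equation}

Define $K_0q$ in the same way from $\chi_0$, $q^{(2m-1)}$ and the flow of $\nabla_\xi p_2(x,dS_1)$. If $f=0$ for $x_n\ge0$, replacing $P_2$ by $e^{-f}P_2e^f$ adds $-i\nabla_\xi p_2\cdot df$ to $q^{(2m-1)}$, and so adds $if$ to $K_0q$. Taking $f=iK_0q$ we arrange that
\begin{equation}\label{gauge2}
K_0q=0 .
\end{equation}
Neither change affects the region $x_n\ge0$, so \eqref{shell} still holds.

\subsection*{Pairs of covectors}
Let $\Pi=\{(\eta,\mu)\in\R^n\times[0,\infty):|\eta|^2+\mu^2=1\}$. For a point of $\Pi$ put
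\[\zeta=\eta-i\mu e_n,\qquad W_\zeta(\xi)=p(\xi)-p(\xi-\zeta).\]
The leading form of $W_\zeta$ is $\partial_\zeta p$, so $W_\zeta$ is irreducible by (A1).

A \emph{pair} at $(\eta,\mu)$ consists of $\zeta_i=\xi_i-i\mu a_i$, $i=1,2$, with real $\xi_i,a_i$ satisfying
\begin{equation}\label{pair}
\xi_1+\xi_2=\eta,\quad a_1+a_2=e_n,\quad p(\zeta_i)=z,\quad\mu^{-1}\Im p(\zeta_i)=z'
\end{equation}
for some $z,z'$ independent of $i$. At $\mu=0$ the last expression means $-a_i\cdot\nabla p(\xi_i)$. Write $a_i=(a_i',\alpha_i)$, $t_0=\min\alpha_i/20$ and $k=z^{1/2m}$. The pair is \emph{good} if $\alpha_i>0$, $z'\ne0$, $\nabla p(\zeta_1)+\nabla p(\zeta_2)\ne0$, and for some $K\in(0,1)$:
\begin{itemize}
\item[(G1)] $|a_i'|^2<Kt_0$;
\item[(G2)] $\alpha_i|\partial_{\xi_n}p|^2>10K|\partial_{\xi'}p|^2$ at every $\xi-i\mu a$ with real $\xi,a$ such that $p=z$, $\mu^{-1}\Im p=z'$, $\alpha_i/2\le a_n\le2\alpha_i$ and $|a'|\le5\sqrt K$;
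\item[(G3)] either $\mu=0$ and $\xi_1\ne\xi_2$, or $\mu>0$, $|k|>30\mu/c_*$ and $2|\arg k|<\theta_1$.
\end{itemize}
Good pairs describe two waves which both decay into the region $x_n<0$.

\begin{lemma}\label{zariski}
At every point of $\Pi$, the covectors $\zeta_1$ of good pairs are Zariski dense in $\{W_\zeta=0\}$.
\end{lemma}

\begin{proof}
Let $\mu=0$ and take $\xi_1,\xi_2$ from (A2) with $N=e_n$. Since $\eta\ne0$, strict convexity gives $\nabla p(\xi_1)+\nabla p(\xi_2)\neq0$. So $\xi_1$ is a regular point of $\{W_\zeta=0\}$, and the nearby real points with $\xi_1\ne\xi_2$ are Zariski dense. At each of them choose $a_i=\alpha_ie_n$ with $\alpha_1\partial_np(\xi_1)=\alpha_2\partial_np(\xi_2)$. Then $z'\ne0$. In (G2) we have $a\cdot\nabla p=-z'$, so $\partial_np$ is bounded away from zero when $K$ is small, and (G2) follows.

Let $\mu>0$. As $n\ge3$, there is a real $\omega\ne0$ with $F'(\omega)\cdot\eta=F_n(\omega)=0$. It is not parallel to $e_n$, so $F_{nn}(\omega)>0$ and $F''(\omega)(e_n,\zeta)\ne0$. For large $R$ and bounded $t\in\C$,
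\[F(R\omega+te_n+\zeta/2)-F(R\omega+te_n-\zeta/2)=R^{-1}tF''(\omega)(e_n,\zeta)+O(R^{-2}).\]
This has a simple zero $t=O(1/R)$. The point $\zeta_1=R\omega+te_n+\zeta/2$ is then a regular point of $\{W_\zeta=0\}$. It has $a_i=(\frac12+O(1/R))e_n$ and satisfies (G3).

If $p(\xi-i\mu ae_n)=z$ with $\frac18\le a\le2$, then $|\xi|\asymp R$, and at that point
\[F_n=F_n(\xi)-i\mu aF_{nn}(\xi)+O(R^{-2}).\]
This is non-zero for large $R$, since $F_n$ and $F_{nn}$ have no common real zero. Fix such an $R$. By compactness (G2) holds for small $K$. Conditions (G1)--(G3) then hold on a neighbourhood of $\zeta_1$ in the complex hypersurface.

The function $p$ is not constant on this neighbourhood. Otherwise $W_\zeta$ would divide $p-z$, so $\partial_\zeta p$ would divide $p$, whereas $\partial_\zeta p(\omega)=0<p(\omega)$. Hence $z'\ne0$ on a non-empty open subset.
\end{proof}

\subsection*{Wave packets}
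For $\tau\ge1$ put $\sigma=\sigma(\eta)=(\tau^2+|\eta|^2)^{1/2}$. For $T$ in the Schwartz space $\cS$ let
\[T_{x,\eta}(y)=\sigma^{n/2}e^{i\eta\cdot(y-x)}T\big(\sqrt\sigma(y-x)\big).\]
Fix $T^0\in\cS\setminus\{0\}$ with compactly supported Fourier transform.

\begin{lemma}\label{window}
Let $j\ge n$, $f\in C_c^\infty$, and suppose $|\langle f,T^0_{x,\eta}\rangle|\le\sigma^{-j}$ for all $x,\eta$. Then $\sup|f|\le C$ and $|\langle f,T_{x,\eta}\rangle|\le\|T\|\sigma^{-j}$ for all $T\in\cS$. The constant $C$ and the Schwartz seminorm $\|\cdot\|$ do not depend on $\tau$.
\end{lemma}

\begin{proof}
By Plancherel's theorem,
\[f=\iint\langle f,T^0_{x,\eta}\rangle\,\vartheta(D)^{-1}\overline{T^0_{x,\eta}}\;\sigma^{-n/2}dx\,d\eta,\qquad \vartheta(\xi)=\int\Big|\widehat{T^0}\Big(\frac{-\xi-\eta}{\sqrt\sigma}\Big)\Big|^2\sigma^{-n/2}d\eta .\]
Here $\vartheta\asymp1$ and $\partial^\alpha\vartheta=O(\sigma(\xi)^{-|\alpha|/2})$. So $\vartheta(D)^{-1}\overline{T^0_{x,\eta}}$ is again a packet, with profile in a bounded subset of $\cS$. Its pairing with $T_{x_0,\eta_0}$ is $\sigma_0^{n/2}$ times a function rapidly decreasing in $\sqrt\sigma|x-x_0|$ and $|\eta-\eta_0|/\sqrt{\sigma_0}$, where $\sigma_0=\sigma(\eta_0)$. Both bounds follow by integration.
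\end{proof}

For $\beta\ge1$ let $\chi$ be a cutoff supported in the chart and in $|x|<1/(2\beta)$, with $\chi=1$ near $0$. Put
\[\varphi=x_n+\beta x_n^2-|x'|^2,\qquad q_\alpha^\tau=\chi e^{\tau\varphi}q_\alpha .\]
On the support of $q_\alpha^\tau$ we have $\varphi<0$, except at the origin.

\begin{lemma}\label{test}
Let a good pair at $\pi\in\Pi$ and an integer $N$ be given. There are a neighbourhood $\Pi'$ of $\pi$, a continuous family of pairs on $\Pi'$ extending the given one, and a number $\beta_0$, such that the following holds for $\beta\ge\beta_0$. Suppose that, along a sequence $\tau\to\infty$,
\[x_*\to0,\qquad\sigma=\sigma(\eta_*)=e^{o(\tau)},\qquad(\eta_*,\tau)/\sigma\to\pi'\in\Pi' .\]
Then there are $T^\alpha\in\cS$, depending on $\tau$, and $c>0$ with
\begin{equation}\label{orth}
\sum_\alpha\sigma^{|\alpha|}\langle q_\alpha^\tau,T^\alpha_{x_*,\eta_*}\rangle=O(\sigma^{-N})\max_\alpha\sup|q^\tau_\alpha|+O(e^{-c\tau}).
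\end{equation}
Moreover $T^\alpha\to\zeta_1(\pi')^\alpha T$ in $\cS$, where $T$ is a Gaussian depending only on $\pi'$ and $\beta$.
\end{lemma}

\begin{proof}
\emph{Step 1: parameters.} Since $\nabla p(\zeta_1)+\nabla p(\zeta_2)\ne0$, the implicit function theorem applies to \eqref{pair}, also at $\mu=0$. We use it to solve \eqref{pair} with $\eta=\eta_*/\sigma$ and $\mu=\tau/\sigma$, with $\nabla\varphi(x_*)$ in place of $e_n$, and with $p_i(x_*,\zeta_i)$ in place of $p(\zeta_i)$. For small $\Pi'$, (G1) and (G2) persist with the same $K$ and $t_0$.

We can also fix $\theta<\theta_1$ so that, after shrinking $\Pi'$,
\begin{equation}\label{gain}
|\arg k|\le\theta,\qquad c_*|\Im k|\ge9\theta\mu .
\end{equation}
Indeed, if $\mu>0$ at $\pi$, take $\theta=2|\arg k|$ at $\pi$ and use (G3). If $\mu=0$ at $\pi$, then $|\Im k|/\mu$ is bounded below because $z'\neq0$, and any small $\theta$ will do.

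Now take $r\le K$ small, so that in particular \eqref{shell} holds on $\Sigma_{rt_0}$, and let $\beta_0=1/r$. Put $y=(x-x_*)/r$, $h=1/(r\sigma)$ and $\lambda=\sigma^{2m}z$. On the box $\mathcal B=\{-1<y_n<3t_0,\ |y'|<4/\sqrt K\}$ consider the weights
\[\psi_i(y)=a_i\cdot y+\tfrac14\alpha_iy_n^2-\tfrac12K|y'|^2 .\]
They satisfy
\begin{equation}\label{below}
r(\psi_1+\psi_2)\le\varphi(x)-\varphi(x_*).
\end{equation}
Write $L_1=P_1$ and $L_2=P_2^t$. In the variable $y$ their principal symbols are within $O(r)+o(1)$ of $p$, and their $y$-derivatives are $O(r)$.

\emph{Step 2: solvability.} Replace $L_i^t$ for the moment by a symmetric operator with the same principal symbol. Conjugate $\sigma^{-2m}(L_i^t-\lambda)$ by $e^{\mu\psi_i/h}$ and write the result as $A+i\mu B$. Here $A$ and $B$ are symmetric semiclassical differential operators, with coefficients bounded as $\mu\to0$. At common zeros of their symbols, the Poisson bracket of these symbols is
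\[\psi_i''(\overline{p_\xi},p_\xi)+O(r)=\tfrac12\alpha_i|\partial_{\xi_n}p|^2-K|\partial_{\xi'}p|^2+O(r).\]
This is positive by (G2) and the evenness of $p$. Since $\mu/h=r\tau\to\infty$, G\aa rding's inequality gives, for a large constant $C$ and all $w\in C_c^\infty(\mathcal B)$,
\[\|(A+i\mu B)w\|^2\ge h\mu\,\Big(\big(C(A^2+B^2)+\tfrac ih[A,B]\big)w,w\Big)\ge c\,h\mu\|w\|^2_{H_h^{2m}} .\]
The omitted lower order terms contribute $O(h^2)\|w\|^2_{H^{2m}_h}$ and are absorbed. By duality and interior regularity we can solve $(L_i-\lambda)u=f$ in $\mathcal B$. On compact subsets, the $H^{2m}$ norm of $e^{-\mu\psi_i/h}u$ is at most $\sigma^C\|e^{-\mu\psi_i/h}f\|$.

\emph{Step 3: beams.} We drop the index $i$. By (G2) the eikonal equation can be written as $\partial_nS=Z(y,\partial'S,z)$ near $(0,\zeta)$. Let $y'=\gamma(y_n)$ be a real curve with $\gamma(0)=0$, and let $M$ be large in terms of $N$, $m$ and $n$. We seek $S$ as a polynomial of degree $M$ in $u=y'-\gamma(y_n)$, with
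\[S(y',0)=\zeta'\cdot y'+\tfrac i2\Gamma|y'|^2 .\]
Requiring the eikonal equation to hold up to $O(|u|^{M+1})$ gives a system of ordinary differential equations in $y_n$ for the coefficients, which we solve near $y_n=0$. In the same way we solve the first $M$ transport equations up to $O(|u|^{M+1})$, with leading amplitude $1$ at the origin.

Put $I=\Im S+\mu\psi$. We claim that, near $y=0$ and for suitable $\gamma$ and $\Gamma$,
\begin{equation}\label{pos}
I\ge c\,(|u|^2+\mu y_n^2).
\end{equation}
The function $I$ vanishes to second order at $0$. Let $V=\partial_{\xi'}p/\partial_{\xi_n}p$, evaluated for the symbol at $(x_*,\zeta)$. The Hessian form of $I$ at $0$ is
\begin{equation}\label{hess}
\Gamma\big(|y'-y_n\Re V|^2-y_n^2|\Im V|^2\big)+\mu\big(\tfrac12\alpha y_n^2-K|y'|^2\big),
\end{equation}
up to an error which is $O(r)$ together with its $\mu$-derivative.

If $\mu>0$ at $\pi$, take $\gamma=0$ and $\Gamma=3\mu K$. Then \eqref{hess} is at least
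\[\mu K|y'-y_n\Re V|^2+\mu(\alpha/2-5K|V|^2)y_n^2,\]
which is positive definite by (G2).

If $\mu=0$ at $\pi$, take $\Gamma=1$ and let $\gamma$ be the real ray through $(0,\Re\zeta)$. Keeping $\Re\zeta$ and $a$ fixed, write $I=I_0+\mu I_1$, where $I_0$ is the value at $\mu=0$ and $I_1$ is smooth in $(y,\mu)$. For $\mu=0$, $S$ is the phase of an ordinary Gaussian beam along $\gamma$, so $I_0\ge c|u|^2$. By \eqref{hess}, the Hessian of $I_1$ in the direction of the ray is $\alpha/2-K|V|^2+O(r+\mu)>0$. Hence $I_1\ge cy_n^2-C|u|^2$, and \eqref{pos} follows for small $\Pi'$.

Cut the beam off in a small fixed neighbourhood of $0$. By \eqref{pos} the weighted error in the equation is $O(\sigma^{2m-M/2})+O(\sigma^Ce^{-c\tau})$. The second term is $O(\sigma^{-\infty})$, because $\sigma=e^{o(\tau)}$. Step 2 therefore gives exact solutions $u_i$ of $(L_i-\lambda)u_i=0$ in $\mathcal B$. In the weighted norm they differ from the beams $u_i^0$ by $O(\sigma^{-N-2m-n})$.

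The sum of the two functions $I$ is at least $c|y|^2$. If $\mu=0$ at $\pi$, this holds because $\xi_1\ne\pm\xi_2$, so that the two rays cross at a non-zero angle. Define $T^\alpha$ by
\[\sigma^{n/2}e^{-\tau(\varphi-\varphi(x_*))}\,(D^\alpha u_1^0)\,u_2^0=\sigma^{|\alpha|}T^\alpha_{x_*,\eta_*}.\]
Taylor expansion at $x_*$, with \eqref{below} for domination, shows that $T^\alpha$ converges in $\cS$ as stated.

\emph{Step 4: the identity.} Let $\tilde\chi\in C_c^\infty(\mathcal B)$ equal $1$ for $-\frac12\le y_n\le\frac54t_0$, $|y'|\le3/\sqrt K$, and vanish for $y_n\ge\frac74t_0$. Put $f_i=[L_i,\tilde\chi]u_i$. Then
\[\langle Q\tilde\chi u_1,\tilde\chi u_2\rangle=\langle\tilde\chi u_1,f_2\rangle-\langle f_1,\tilde\chi u_2\rangle=\big\langle(G_1-G_2)(\sigma k)f_1,f_2\big\rangle .\]
By (G1), $\psi_i\le4t_0$ on $\supp\tilde\chi$, and $\psi_i\le-8t_0$ where $y_n\le-\frac12$ or $|y'|\ge3/\sqrt K$. So $f_i$ is the sum of two parts. One is supported in $\Sigma_{rt_0}$ and has norm at most $\sigma^Ce^{4rt_0\tau}$. The other has norm at most $\sigma^Ce^{-8rt_0\tau}$.

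By \eqref{shell} and \eqref{gain}, the two parts in $\Sigma_{rt_0}$ together contribute $O(\sigma^Ce^{-rt_0\tau})$. The remaining terms are smaller, since the resolvents are bounded. On the left, $\psi_1+\psi_2\le-c$ on the part of $\supp Q$ outside any fixed neighbourhood of $0$. Hence
\[\langle\chi Qu_1,\tilde\chi u_2\rangle=O(e^{-c\tau}).\]
Multiply by $\sigma^{n/2}e^{\tau\varphi(x_*)}=e^{o(\tau)}$ and replace $u_i$ by $u_i^0$, using \eqref{below}. This gives \eqref{orth}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{local}]
At each $\pi\in\Pi$, Lemma \ref{zariski} provides finitely many good pairs with the following property: a polynomial of degree at most $2m$ which vanishes at all their $\zeta_1$ is a multiple of $W_\zeta$. These multiples form a space of dimension $n+1$ for every $\zeta$. By semicontinuity of the rank, the property persists for the families of Lemma \ref{test}, applied with $N=n+1$. Since $\Pi$ is compact, we can fix one $\beta$ for which such families are available near every point of $\Pi$.

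Suppose that $0\in\supp Q$. Put
\[\cN=\sup_{\alpha,x,\eta}\ \sigma(\eta)^{|\alpha|+n}\,|\langle q_\alpha^\tau,T^0_{x,\eta}\rangle| .\]
By Lemma \ref{window}, $\cN\ge c\max_\alpha\sup|q_\alpha^\tau|\ge e^{-o(\tau)}$ as $\tau\to\infty$. Choose $(\alpha,x_\tau,\eta_\tau)$ realizing at least half of the supremum, and write $\sigma=\sigma(\eta_\tau)$.

The coefficients are smooth and $\varphi\le0$ on the support, so integration by parts gives $\cN\le C\tau^C/\sigma$. Thus $\sigma=e^{o(\tau)}$. Also $x_\tau\to0$: away from the origin $q_\alpha^\tau$ is exponentially small with all its derivatives, and its part near the origin contributes only $O(\sigma^{-\infty})\cN$ to a packet centred elsewhere.

By Lemma \ref{window} the tempered distributions
\[T\mapsto\cN^{-1}\sigma^{|\alpha|+n}\langle q_\alpha^\tau,T_{x_\tau,\eta_\tau}\rangle\]
are equicontinuous. Along a subsequence they converge to distributions $\Phi_\alpha$, not all zero, and $(\eta_\tau,\tau)/\sigma$ converges to a point $(\eta,\mu)\in\Pi$.

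Apply Lemma \ref{test} at $x_*=x_\tau+x_0/\sqrt\sigma$ and $\eta_*=\eta_\tau+\sqrt\sigma\,\eta_0$, for arbitrary $x_0,\eta_0\in\R^n$. In the limit, $\sum\zeta_1^\alpha\Phi_\alpha$ annihilates all translates and modulations of a Gaussian, and so it is zero. This holds for each of our finitely many pairs. Consequently, for every $T\in\cS$ there are $v\in\C^n$ and $f\in\C$ with
\begin{equation}\label{form}
\Phi_T(\xi):=\sum_\alpha\langle\Phi_\alpha,T\rangle\xi^\alpha=W_\zeta(\xi)\,(v\cdot\xi+f).
\end{equation}

It remains to use \eqref{gauge1} and \eqref{gauge2}. At the origin the vector fields there equal $\nabla p(\xi(\omega))$. By strong convexity their direction is a local diffeomorphism as a function of $\omega$. So near $0$ the kernel of $e^{\tau\varphi}K_ae^{-\tau\varphi}$ has the form
\[|y-x|^{1-n}\,b\Big(x,|y-x|,\frac{y-x}{|y-x|}\Big)\,e^{-\tau(\varphi(y)-\varphi(x))},\]
with $b$ smooth. If the cutoff in $t$ is short, then $\varphi(y)-\varphi(x)\ge c|y-x|$ on its support. This is a pseudodifferential operator of order $-1$ with parameter $\tau$. Its transpose acts on $T_{x_\tau,\eta_\tau}$ as multiplication by its principal symbol, up to a relative error tending to zero in $\cS$. Since $\int_0^\infty e^{-itY\cdot\zeta}dt=(iY\cdot\zeta)^{-1}$, the gauge conditions become in the limit
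\[\int\chi_a\,\frac{\Phi_T^{(2m)}}{\partial_\zeta p}(\xi(\omega))\,d\omega=0\quad(1\le a\le n),\qquad\int\chi_0\,\frac{\Phi_T^{(2m-1)}}{\partial_\zeta p}(\xi(\omega))\,d\omega=0 .\]
For $\mu=0$ the integrals are understood as limits from $\mu>0$.

By \eqref{form}, $\Phi_T^{(2m)}=(v\cdot\xi)\,\partial_\zeta p$, so the first $n$ equations give $v=0$. Then $\Phi_T^{(2m-1)}=f\,\partial_\zeta p$, and the last equation gives $f=0$. Thus all $\Phi_\alpha$ vanish, a contradiction. Hence $Q=0$ near the origin.
\end{proof}

\section{Determination of the operator from the resolvent}

We can now prove the main theorem. Note that $P_2$ is subject to no convexity or asymmetry assumption.

\begin{theorem}\label{main}
Let $V$ be a non-empty open set with smooth boundary whose closure is contained in both $X_1$ and $X_2$, and let $P_1=P_2$ on $V$. Assume that $p_1(x,\cdot)$ is asymmetric for every $x\in X_1\setminus V$. Suppose that
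\[(P_1-\lambda)^{-1}f=(P_2-\lambda)^{-1}f\quad\text{on }V\]
for all $f\in C_c^\infty(V)$ and all $\lambda$ in some non-empty open set. Then there are a diffeomorphism $J:X_1\to X_2$ and a smooth function $\kappa$ without zeros such that $J=\mathrm{id}$ and $\kappa=1$ on $V$, and
\[P_1\big(\kappa\,(u\circ J)\big)=\kappa\,\big((P_2u)\circ J\big)\qquad\text{for all }u\in C^\infty(X_2).\]
\end{theorem}

\begin{proof}
By analyticity the hypothesis holds for all $\lambda$ outside the two spectra. For large $C$, the operators $A_j=(P_j+C)^{1/2m}$ are pseudodifferential, with real principal symbols $p_j^{1/2m}$ \cite{Se}. The groups $e^{-itA_j}$ propagate singularities along the corresponding Hamilton flows. Their kernels agree on $V\times V$. Indeed, $e^{-zA_j}$ is a contour integral of the resolvent for $z>0$, and we can continue analytically to $\Re z>0$ and pass to the imaginary axis.

Put $U_0=V$ and $U_t=\{x:d(x,V)<t\}$ for $t>0$. By Lemma \ref{rigid} there is at most one equivalence on $U_t$ which is the identity on $V$. So there is a largest $t\in[0,\infty]$ for which such an equivalence $E$ exists. We show that if $U_t\ne X_1$, then $E$ extends to a neighbourhood of $\overline{U_t}$, contrary to maximality. This will prove the theorem, because $J(X_1)$ is then open and closed in $X_2$.

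Let $x_0\in\partial U_t$, and let $\gamma$ be a shortest geodesic from $\overline V$ to $x_0$; for $t=0$ we use the normal direction at $x_0$. Prolong $\gamma$ backwards into $V$ by a small length $\eps$, and put $L=t+\eps$. The ball of radius $L$ about the new initial point lies in $U_t$. Propositions \ref{decay} and \ref{local} give a germ $E_\gamma$ of an equivalence at $x_0$. It agrees with $E$ on a small ball $O_\gamma\subseteq U_t$ whose boundary is normal to $\gamma$ at $x_0$.

\emph{The germ does not depend on $\gamma$.} Let $\gamma'$ be a second such geodesic. If the two velocities at $x_0$ are not opposite, then $O_\gamma$ and $O_{\gamma'}$ overlap arbitrarily near $x_0$, and Lemma \ref{rigid} applies.

Otherwise $\gamma$ and the reverse of $\gamma'$ form a geodesic of length $2L$ from $V$ to $V$. Let $f$ be a distribution supported in $V$ whose wave front set is a half-line near the initial covector of $\gamma$. Put $g_j=e^{-iLA_j}f$. On its domain an equivalence intertwines $A_1$ and $A_2$ modulo smoothing operators, so $g_1=E_\gamma g_2$ modulo $C^\infty$. The distributions $e^{-2iLA_j}f$ agree on $V$ and have no singularities outside $V$. Propagating them backwards along $\gamma'$ gives $g_1=E_{\gamma'}g_2$ modulo $C^\infty$. Here $g_2$ is, modulo $C^\infty$, any distribution whose wave front set is a half-line in a certain open cone. Hence the weighted composition operators $E_\gamma$ and $E_{\gamma'}$ coincide near $x_0$. We denote the common germ by $E_{x_0}$.

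\emph{The germ agrees with $E$ on $U_t$ near $x_0$.} For $t=0$ this follows from Lemma \ref{rigid}. For $t>0$, let $x_j\in U_t$ tend to $x_0$. After passing to a subsequence, shortest geodesics from $\overline V$ to $x_j$ converge to some $\gamma$ as above. Their final segments of a small fixed length lie in $U_t$ and in the domain of $E_{x_0}$, and they start in $O_\gamma$. By Lemma \ref{rigid}, $E=E_{x_0}$ near $x_j$ for large $j$, which proves the assertion. The germs therefore patch together, and $J$ and $\kappa$ extend to a neighbourhood of $\overline{U_t}$, with $J$ a local diffeomorphism.

\emph{The extension is injective.} It is enough to check this on the compact set $\overline{U_t}$, and for $t=0$ it is clear. Suppose that $x_0\ne x_0'$ have the same image. Since $J$ is injective on $U_t$, both points lie on $\partial U_t$, and the images of the corresponding balls $O_\gamma$, $O_{\gamma'}$ do not overlap near $J(x_0)$. The images of $\gamma$ and $\gamma'$ then join to form a ray of $p_2$ from $V$ to $V$. The groups agree on $V\times V$, so the ray of $p_1$ with the same initial covector reaches the same final covector at the same time. Its midpoint is both $x_0$ and $x_0'$, a contradiction.
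\end{proof}

\section{Asymmetric symbols}

Put $d_1=\binom{2m+n-3}{n-2}$, and
\[d_2=\sum_{j=0}^{m-1}\binom{2j+n-3}{n-3}\quad\text{if }m\ge3,\qquad d_2=1+\binom{n+1}3\quad\text{if }m=2 .\]

\begin{proposition}
Among the strongly convex forms of degree $2m$ on $\R^n$, those which are not asymmetric form a closed semi-algebraic set of codimension at least $\min(d_1,d_2)-2(n-1)$.
\end{proposition}

\begin{proof}
The set is semi-algebraic by the Tarski--Seidenberg theorem. Reducibility is a closed condition. The inequality in (A2) persists under perturbation, because the real zeros of $p(\xi)-p(\eta-\xi)$ are regular. Since $\zeta$, $\eta$ and $N$ may be restricted to spheres, the set is closed.

The largest family of reducible forms of degree $2m-1$ consists of those with a linear factor, and it has codimension $d_1-(n-1)$. For fixed $\zeta$ the linear map $p\mapsto\partial_\zeta p$ is surjective on complex forms. The direction of $\zeta$ has $n-1$ parameters. So (A1) fails on a set of codimension at least $d_1-2(n-1)$.

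Suppose that (A1) holds and that (A2) fails for $(\eta,N)$. The directions of $\eta$ and $N$ have $2(n-1)$ parameters, so it suffices to find $d_2$ independent conditions on $p$. The vectors $\eta$ and $N$ are not parallel, for otherwise $\xi_1=\xi_2=\eta/2$ would satisfy (A2). Use linear coordinates $(x,t,z)\in\R\times\R\times\R^{n-2}$ with $N=\partial_x$ and $\eta=\partial_t$.

For small $z$ the section of $\{p=1\}$ at height $z$ is an oval. On it $p_x$ vanishes at two points $(x_\pm(z),t_\pm(z))$, and changes sign there. The chord parallel to $\eta$ through one of these points must end at the other, since otherwise a neighbouring chord would verify (A2). Thus $x_+(z)=x_-(z)$.

At $z=0$ the two points are antipodal, so $x_\pm(0)=0$ and the coefficient of $xt^{2m-1}$ vanishes. Let $j\in\{2,4,\dots,2m-2\}$. The Taylor terms of degree $j$ of $x_+-x_-$ depend only on the coefficients of $p$ of degree at most $j$ in $z$. Adding $\eps xt^{2m-1-j}z^\gamma$ to $p$, with $|\gamma|=j$, changes $x_\pm$ by
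\[\mp\eps\, t_+(0)^{2m-1-j}z^\gamma/p_{xx}(0,t_+(0),0)+O(|z|^{j+1}).\]
By induction on $j$, all these coefficients are determined by the remaining ones. For $m\ge3$ this gives $d_2$ conditions.

For $m=2$ we need more. The coefficient of $xt^3$ vanishes. After a shear and a scaling of $t$, we have $p=t^4+At^2+Bt+C$, where $A,B,C$ are forms in $(x,z)$ of degrees $2,3,4$. The linear form $A_x$ is non-zero by convexity, and it does not divide $p_x$ by (A1). So for $(x,z)$ in an open set, $p$ takes the same value at the two distinct roots $t$ of $p_x=A_xt^2+B_xt+C_x$. In terms of the coefficients this reads
\[-B_x^3+2A_xB_xC_x-AA_x^2B_x+BA_x^3=0 .\]
If $B_x=0$, then $B=0$. Otherwise $C_x$ is determined by $A$ and $B$. In either case a cubic form in $n-1$ variables is prescribed, which gives $\binom{n+1}3$ further conditions.
\end{proof}

\begin{corollary}\label{dense}
Let $n\ge5$, or $n=4$ and $m\ge4$, or $n=3$ and $m\ge8$. On a compact manifold of dimension $n$, with or without boundary, the symbols which are asymmetric at every point are open and dense among the smooth strongly convex symbols of order $2m$.

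If $n=4$, or $n=3$ and $m\ge5$, then almost every strongly convex form is asymmetric, and so is every form sufficiently close to such a form.
\end{corollary}

\begin{proof}
In the first cases the codimension exceeds $n$, and Thom's transversality theorem applies. In the remaining cases the codimension is positive.
\end{proof}

\section{Application to the $M$-function}

Let $\Omega_1,\Omega_2$ be compact connected manifolds of dimension $n\ge3$ with a common non-empty boundary. Identify collars of the boundary, with normal variable $\nu$. Let $P_j$ be an operator of order $2m\geq4$ on $\Omega_j$, with smooth complex coefficients and positive principal symbol. For $\lambda$ in the resolvent set of the Dirichlet realization, define the $M$-function on smooth solutions of $(P_j-\lambda)u=0$ by
\[M_j(\lambda)\,(u,\partial_\nu u,\dots,\partial_\nu^{m-1}u)|_{\partial\Omega_j}=(\partial_\nu^mu,\dots,\partial_\nu^{2m-1}u)|_{\partial\Omega_j}.\]

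\begin{theorem}\label{Mthm}
Assume that the principal symbol of $P_1$ is strongly convex and asymmetric at every point of $\Omega_1$, and that the coefficients of $P_1$ and $P_2$ agree to infinite order at the boundary. Suppose that $M_1(\lambda)=M_2(\lambda)$ for all $\lambda$ in a non-empty open set.

Then $P_1E=EP_2$, where $Eu=\kappa\,(u\circ J)$, $J:\Omega_1\to\Omega_2$ is a diffeomorphism and $\kappa$ is smooth and nowhere zero. At the boundary, $J=\mathrm{id}$ and $\kappa=1$ to infinite order. In particular, realizations of $P_1$ and $P_2$ defined by the same condition on the Cauchy data, local or not, are similar. They have the same spectrum, with the same algebraic multiplicities.
\end{theorem}

\begin{proof}
Let $\overline V$ be a second copy of $\Omega_1$, and glue it to $\Omega_j$ along the boundary to form a closed manifold $X_j$. Strongly convex forms make up an open convex cone. So $P_1$ extends smoothly to $X_1$ with a strongly convex principal symbol. The same coefficients on $V$ extend $P_2$ smoothly to $X_2$.

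Let $f\in C_c^\infty(V)$, and let $\lambda$ lie in the given open set and outside the discrete spectra involved. Put $u_1=(P_1-\lambda)^{-1}f$ on $X_1$. Replace its restriction to $\Omega_1$ by the solution in $\Omega_2$ with the same Dirichlet data. Since $M_1(\lambda)=M_2(\lambda)$, all $2m$ Cauchy data are unchanged. The resulting function lies in $H^{2m}(X_2)$ and equals $(P_2-\lambda)^{-1}f$. So Theorem \ref{main} applies. The diffeomorphism is the identity on $V$, and hence maps $\Omega_1$ onto $\Omega_2$. Finally, $E$ is an isomorphism of the $L^2$ spaces which intertwines the maximal operators and preserves Cauchy data.
\end{proof}

\begin{remark}
\begin{enumerate}
\item The conclusion is optimal, since every map $E$ of this form preserves the $M$-function.
\item The last assertion of Theorem \ref{Mthm} includes any eigenvalues for which the unique continuation hypothesis of \cite[Section 4]{BMNW} fails. We do not decide here whether such eigenvalues occur for asymmetric symbols.
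\item Asymmetry is used only in Section 4, through Lemma \ref{zariski}. We do not know whether it can be dispensed with.
\end{enumerate}
\end{remark}

\begin{thebibliography}{99}
\bibitem{BK} M.~I. Belishev and Ya.~V. Kurylev, To the reconstruction of a Riemannian manifold via its spectral data (BC-method), Comm. Partial Differential Equations 17 (1992), 767--804.
\bibitem{BKS} S. Bhattacharyya, V.~P. Krishnan and S.~K. Sahoo, Unique determination of anisotropic perturbations of a polyharmonic operator from partial boundary data, arXiv:2111.07610.
\bibitem{BMNW} M. Brown, M. Marletta, S. Naboko and I. Wood, Boundary triplets and $M$-functions for non-selfadjoint operators, with applications to elliptic PDEs and block operator matrices, J. London Math. Soc. 77 (2008), 700--718.
\bibitem{CFKU} C.~I. C\^arstea, A. Feizmohammadi, K. Krupchyk and G. Uhlmann, The anisotropic Calder\'on problem and its linearizations from local boundary measurements, arXiv:2612.32591.
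\bibitem{CF} A. C\'ordoba and C. Fefferman, Wave packets and Fourier integral operators, Comm. Partial Differential Equations 3 (1978), 979--1005.
\bibitem{DKSU} D. Dos Santos Ferreira, C.~E. Kenig, J. Sj\"ostrand and G. Uhlmann, On the linearized local Calder\'on problem, Math. Res. Lett. 16 (2009), 955--970.
\bibitem{EP} M.~A. Evgrafov and M.~M. Postnikov, Asymptotic behavior of Green's functions for parabolic and elliptic equations with constant coefficients, Math. USSR Sbornik 11 (1970), 1--24.
\bibitem{Ge} I.~M. Gel'fand, Some aspects of functional analysis and algebra, Proc. Internat. Congress Math. (Amsterdam, 1954), vol. 1, 253--276.
\bibitem{HILV} M.~V. de Hoop, J. Ilmavirta, M. Lassas and A. V\'arilly-Alvarado, Reconstruction of generic anisotropic stiffness tensors from partial data around one polarization, preprint, 2023.
\bibitem{Ho} L. H\"ormander, The analysis of linear partial differential operators IV, Springer, 1985.
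\bibitem{KLU} K. Krupchyk, M. Lassas and G. Uhlmann, Inverse boundary value problems for the perturbed polyharmonic operator, arXiv:1102.5542.
\bibitem{KP} K. Krupchyk and L. P\"aiv\"arinta, A Borg--Levinson theorem for higher order elliptic operators, arXiv:1011.1995.
\bibitem{KL} Ya.~V. Kurylev and M. Lassas, Gel'fand inverse problem for a quadratic operator pencil, J. Funct. Anal. 176 (2000), 247--263.
\bibitem{Le} B.~Ya. Levin, Distribution of zeros of entire functions, Amer. Math. Soc., 1964.
\bibitem{NSU} A. Nachman, J. Sylvester and G. Uhlmann, An $n$-dimensional Borg--Levinson theorem, Comm. Math. Phys. 115 (1988), 595--605.
\bibitem{No} R.~G. Novikov, A multidimensional inverse spectral problem for the equation $-\Delta\psi+(v(x)-Eu(x))\psi=0$, Funct. Anal. Appl. 22 (1988), 263--272.
\bibitem{OA} OpenAI, Smooth anisotropic uniqueness in the Calder\'on problem from one boundary patch, preprint, September 2026, github.com/openai/math.
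\bibitem{Pl} A. Pli\'s, A smooth linear elliptic differential equation without any solution in a sphere, Comm. Pure Appl. Math. 14 (1961), 599--617.
\bibitem{Ra} J. Ralston, Gaussian beams and the propagation of singularities, in: Studies in partial differential equations, MAA Stud. Math. 23 (1982), 206--248.
\bibitem{SS} S.~K. Sahoo and M. Salo, The linearized Calder\'on problem for polyharmonic operators, arXiv:2207.05803.
\bibitem{Se} R.~T. Seeley, Complex powers of an elliptic operator, Proc. Sympos. Pure Math. 10 (1967), 288--307.
\bibitem{Si} L. Simon, Schauder estimates by scaling, Calc. Var. Partial Differential Equations 5 (1997), 391--407.
\bibitem{Ta} D. Tataru, Unique continuation for solutions to PDE's; between H\"ormander's theorem and Holmgren's theorem, Comm. Partial Differential Equations 20 (1995), 855--884.
\bibitem{Zw} M. Zworski, Semiclassical analysis, Amer. Math. Soc., 2012.
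\end{thebibliography}

\end{document}
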